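\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sub}{\subseteq}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title[Factoring a filter]{Factoring a filter into thick and syndetic parts, and non-normality beyond the smallest ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brian and Hindman proved that each minimal ultrafilter on a discrete semigroup $S$ is generated by a maximal filter of thick sets together with a maximal filter of syndetic sets. For countable $S$ with $K(\beta S)\sub S^*$, we determine all the filters generated in this way: they are exactly the filters that contain a maximal filter of thick sets. The thick part is unique, while the syndetic part can be chosen in $2^{\cont}$ ways unless the minimal left ideals are singletons. In particular, $\zfc$ proves that the two parts need not generate an ultrafilter. Brian and Hindman had obtained this from $\mathfrak p=\cont$.

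We also strengthen their non-normality theorem for $\N$. In $\zfc$, the space $\N^*\setminus\{p\}$ is not normal whenever all members of $p$ have positive upper Banach density. This applies to the entire closure of $K(\beta\N,+)$, which contains weak $P$-points. For a minimal ultrafilter $p$, normality already fails in $L\setminus\{p\}$, where $L$ is the minimal left ideal containing $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an infinite discrete semigroup. We view $\beta S$ as the set of ultrafilters on $S$ and put $S^*=\beta S\setminus S$. For $A\sub S$, the closure $\ov A$ is the clopen set $\{p:A\in p\}$, and $A^*=\ov A\cap S^*$. The operation of $S$ is extended so that $y\mapsto y\cdot q$ is continuous for each $q\in\beta S$ and $y\mapsto s\cdot y$ is continuous for each $s\in S$. The smallest ideal $K=K(\beta S)$ is the disjoint union of the minimal left ideals, and its points are the \emph{minimal ultrafilters}. A minimal left ideal $L$ contains an idempotent and equals $\ov{S\cdot y}$ for each $y\in L$. Our reference for this background is \cite{HS}. All filters are proper, and all our results are theorems of $\zfc$.

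A set $A\sub S$ is \emph{thick} if it contains a right translate $Fx$ of each finite $F\sub S$, and \emph{syndetic} if it meets each thick set. Write $\Theta$ and $\Sigma$ for these two families. A filter is \emph{$\Theta$-maximal} if it is maximal among the filters contained in $\Theta$, and \emph{$\Sigma$-maximal} filters are defined likewise. Let $\widehat\F=\{p\in\beta S:\F\sub p\}$. We use the following facts from \cite[Lemmas 2.3--2.5]{BH} without further comment.
\begin{itemize}
\item A set $A$ is thick if and only if $\ov A$ contains a minimal left ideal. A filter $\F$ is contained in $\Theta$ if and only if $\widehat\F$ contains a minimal left ideal.
\item A filter $\F$ is $\Theta$-maximal if and only if $\widehat\F$ is a minimal left ideal.
\item A filter $\G$ is contained in $\Sigma$ if and only if $\widehat\G$ meets every minimal left ideal. Hence, by Zorn's Lemma, a closed set meeting every minimal left ideal contains $\widehat\G$ for some $\Sigma$-maximal $\G$.
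\end{itemize}

Brian and Hindman \cite[Theorem 2.7]{BH} showed that every minimal ultrafilter is generated by $\F\cup\G$ for some $\Theta$-maximal $\F$ and some $\Sigma$-maximal $\G$. On $\N$ they found that $\G$ is not unique \cite[Corollary 2.12]{BH}. They also considered whether such a union must always generate an ultrafilter, and built a counterexample on $\N$ under the hypothesis $\mathfrak p=\cont$ \cite[Theorem 4.6]{BH}.

In Theorem~\ref{thm:factor} we find all the filters that these unions generate, provided that $S$ is countable and $K\sub S^*$. A filter $\HH$ has such a factorization if and only if $\widehat\HH$ is contained in a minimal left ideal. Thus the factorization theorem extends from the points of a minimal left ideal to all of its nonempty closed subsets. Unless the minimal left ideals are singletons, the number of possible syndetic parts is $2^{\cont}$, which is the number of all filters on $S$. It follows that the hypothesis $\mathfrak p=\cont$ can be removed from the counterexample, and that \emph{every} $\Theta$-maximal filter on $\N$ occurs in a counterexample. The main tool, proved in Section~\ref{sec:refine}, is an analogue for thick sets of the theorem of Balcar and Vojt\'a\v s \cite{BV} that a free ultrafilter on $\omega$ has an almost disjoint refinement.

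The principal application in \cite{BH} concerns the old question of whether $\N^*\setminus\{p\}$ fails to be normal for every $p\in\N^*$; see Hart and van Mill \cite{HvM}. The answer is yes under $\mathsf{CH}$, by Rajagopalan \cite{Raj} and Warren \cite{War}, and under weaker hypotheses involving the reaping number, by Be\v slagi\'c and van Douwen \cite{BvD}. In $\zfc$, B\l aszczyk and Szyma\'nski \cite{BSz} treated accumulation points of countable discrete sets, and Szyma\'nski \cite{Sz} treated nonisolated points of closed sets of countable $\pi$-weight. See also Gryzlov \cite{Gr} and Logunov \cite{Lo1}. Brian and Hindman added the points of $K(\beta\N,+)$ and $K(\beta\N,\cdot)$, with a proof that they credit in part to Strauss. Their argument plays the minimal left ideal of $p$ against a closed transversal through $p$.

In Section~\ref{sec:normal} we show that the minimal left ideal alone suffices, and that minimality can be weakened a great deal. If $S$ is commutative and cancellative, or is a countable group, then $L\setminus\{p\}$ is not normal for any point $p$ of a minimal left ideal $L$, and $\ov K\setminus\{p\}$ is not normal for any $p\in\ov K$. On $\N$, the space $\N^*\setminus\{p\}$ is not normal whenever some function maps $p$ to an ultrafilter whose members all have positive upper Banach density. This class contains weak $P$-points, which the theorems just quoted from \cite{BSz}, \cite{Sz} and \cite{BH} cannot reach.

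We do not settle the question for all points of $\N^*$. Also, our hypotheses on $S$ are not those of \cite{BH}: the factorization of ultrafilters there applies to uncountable semigroups as well, and the non-normality theorem there covers some semigroups that ours does not. All of our theorems apply to $(\N,+)$ and $(\N,\cdot)$.

\section{Refining a filter of thick sets}\label{sec:refine}

In this section $S$ is countable and $K\sub S^*$. The second condition holds whenever $S$ is weakly cancellative, since $S^*$ is then an ideal \cite[Theorem 4.36]{HS}.

Fix finite sets $\emptyset=S_0\sub S_1\sub\cdots$ with union $S$. An \emph{$n$-block} is a set $S_nx$ with $x\in S$. A set is thick if and only if it contains an $n$-block for infinitely many $n$, in which case it does so for all $n$. As usual, $A\sub^*B$ means that $A\setminus B$ is finite, and sets are \emph{almost disjoint} if their intersection is finite.

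Call $A$ and $B$ \emph{apart} if $\ov A\cap\ov B\cap K=\emptyset$. Almost disjoint sets are apart. Write $A\prec B$ if each minimal left ideal that meets $\ov A$ is contained in $\ov B$. This relation has the following properties.
\begin{itemize}
\item It is transitive, and $A\sub^*A'\prec B'\sub^*B$ implies $A\prec B$.
\item $A\prec B$ if and only if $S\setminus B\prec S\setminus A$.
\item If $sA\sub^*B$ for every $s\in S$, then $A\prec B$.
\end{itemize}
For the last one, let $y\in K\cap\ov A$. For each $s$ we have $s\cdot y\in(sA)^*\sub\ov B$, so the minimal left ideal $\ov{S\cdot y}$ lies in $\ov B$.

\begin{lemma}\label{lem:thick}
Let $T$ be thick and let $L$ be a minimal left ideal.
\begin{enumerate}
\item $T\setminus F$ is thick for each finite $F$, and $T$ contains $\cont$ pairwise almost disjoint thick sets.
\item There is a thick $T'\sub T$ with $T'\prec T$.
\item There is a thick $W\sub T$ with $\ov W\cap L=\emptyset$.
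\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (1) holds because minimal left ideals lie in $S^*$. It allows us to choose an $n$-block $E_n\sub T$ for each $n$ so that the $E_n$ are pairwise disjoint. Now take the sets $\bigcup_{n\in Z}E_n$, where $Z$ runs through an almost disjoint family of $\cont$ infinite subsets of $\omega$.

For (2), choose $x_n$ with $(S_n\cup S_nS_n)x_n\sub T$ and let $T'=\bigcup_nS_nx_n$. Then $sT'\sub^*T$ for every $s$.

For (3), take disjoint thick sets $T_0,T_1\sub T$, and apply (2) to get $T_0'$ and $T_1'$. The ideal $L$ cannot meet both $\ov{T_0'}$ and $\ov{T_1'}$.
\end{proof}

We need two standard combinatorial objects; see \cite{BPS} and \cite[Sections 2 and 6]{Blass}. The first is a sequence $\langle f_\alpha:\alpha<\bb\rangle$ in $\omega^\omega$, increasing under eventual domination, with the following property. Whenever $D\sub\omega$ is infinite and $g:D\to\omega$, every sufficiently large $\alpha$ satisfies $g(j)\le f_\alpha(j)$ for infinitely many $j\in D$. The cardinal $\bb$ is regular and uncountable, and any fewer than $\bb$ functions are eventually dominated by a single function.

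The second is a sequence $\langle\A_\xi:\xi<\hh\rangle$ of maximal almost disjoint families on $\omega$, where $\hh\le\bb$ is regular and uncountable, such that
\begin{itemize}
\item if $\xi<\eta$, then each member of $\A_\eta$ is almost contained in a member of $\A_\xi$, and
\item each infinite subset of $\omega$ has infinite intersection with two different members of some $\A_\xi$.
\end{itemize}

The plan of the rest of this section follows the proof of the Balcar--Vojt\'a\v s theorem \cite{BV,BSi}: find a long chain in the filter, and refine separately at each stage of countable cofinality. The additional difficulty is that a thick set may be split into two sets that are not thick. The relation $\prec$ is used to keep minimal left ideals in one piece.

\begin{lemma}\label{lem:chain}
Let $\F$ be a $\Theta$-maximal filter. There are an uncountable regular cardinal $\lambda$ and a sequence $\langle B_\alpha:\alpha<\lambda\rangle$ in $\F$ such that
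\begin{enumerate}
\item $B_\beta\prec B_\alpha$ whenever $\alpha<\beta$, and
\item for each $A\in\F$, the set $A\setminus B_\beta$ is thick for all sufficiently large $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\widehat\F$. Since $L$ is a left ideal contained in $S^*$, the filter $\F$ contains the cofinite sets and is closed under the operations $A\mapsto s^{-1}A=\{x:sx\in A\}$. A \emph{pseudo-intersection} of a family is a set almost contained in each of its members.

\smallskip
\emph{Case 1: every countable subfamily of $\F$ has a pseudo-intersection in $\F$.}
For each $A\in\F$ there is then $A'\in\F$ with $A'\prec A$, namely a pseudo-intersection of the sets $s^{-1}A$.

Suppose that $B_\gamma$ has been chosen for $\gamma<\alpha$ and that some $B\in\F$ satisfies $B\prec B_\gamma$ for all $\gamma<\alpha$. Pick a thick $W\sub B$ with $\ov W\cap L=\emptyset$, and let $B_\alpha=B\setminus W\in\F$. A minimal left ideal contained in $\ov W$ lies in each earlier $\ov{B_\gamma}$ but not in $\ov{B_\alpha}$. So the chosen sets are distinct, and the recursion stops at some ordinal $\theta$. No $B\in\F$ satisfies $B\prec B_\gamma$ for all $\gamma<\theta$.

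The ordinal $\theta$ has no countable cofinal subset $I$. Otherwise we could take a pseudo-intersection $A\in\F$ of $\{B_\gamma:\gamma\in I\}$, and $A'$ would allow the recursion to continue. Thus $\lambda=\cf\theta$ is uncountable.

Given $A\in\F$, pick $\gamma<\theta$ such that $A'\prec B_\gamma$ fails. Some minimal left ideal meets $\ov{A'}$ and is not contained in $\ov{B_\gamma}$. That ideal lies in $\ov A$ and misses $\ov{B_\beta}$ for every $\beta>\gamma$. Hence a cofinal subsequence of length $\lambda$ is as required.

\smallskip
\emph{Case 2: some countable subfamily of $\F$ has no pseudo-intersection in $\F$.}
Add the cofinite sets to this family, and close it under finite intersections and the operations $A\mapsto s^{-1}A$. From the resulting countable filter base choose a decreasing base $S=D_0\supseteq D_1\supseteq\cdots$. Then $\bigcap_jD_j=\emptyset$, and for all $s$ and $j$ there is $k$ with $sD_k\sub D_j$. Let $\J$ be the family of all pseudo-intersections of the $D_j$, finite ones included. We have $\J\cap\F=\emptyset$, and $sX\in\J$ whenever $s\in S$ and $X\in\J$.

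For $g\in\omega^\omega$, let $X(g)=\bigcup_j(D_j\cap S_{g(j)})$. This set belongs to $\J$. Each $X\in\J$ is contained in some $X(g)$: choose $g$ so that $X\setminus D_{j+1}\sub S_{g(j)}$ for all $j$. If $g'$ eventually dominates $g$, then $X(g)\sub^*X(g')$. Therefore any fewer than $\bb$ members of $\J$ are almost contained in a single member.

In particular, for $X\in\J$ there is $X^+\in\J$ that almost contains every $sX$, so that $X\prec X^+$. Since $L\not\sub\ov{X^+}$, it follows that $L\cap\ov X=\emptyset$. Thus $S\setminus X\in\F$.

For $\alpha<\bb$, recursively choose $X_\alpha\in\J$ almost containing $X(f_\alpha)$ and all $X_\gamma^+$ with $\gamma<\alpha$. Let $\lambda=\bb$ and $B_\alpha=S\setminus X_\alpha$. Then (1) holds. Given $A\in\F$, choose for each $j$ a $j$-block in $A\cap D_j$, and choose $g(j)$ so that this block lies in $S_{g(j)}$. For all large $\beta$, infinitely many of these blocks lie in $X(f_\beta)$. So $A\cap X(f_\beta)$ is thick, and hence so is $A\cap X_\beta=A\setminus B_\beta$.
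\end{proof}

\begin{lemma}\label{lem:local}
Let $Y_0,Y_1,\ldots$ be pairwise disjoint subsets of $S$. Call $A\sub S$ \emph{large} if $A\cap Y_j$ is thick for infinitely many $j$. There is an almost disjoint family $\T$ of thick subsets of $\bigcup_jY_j$ such that each member of $\T$ has finite intersection with each $Y_j$, and each large set contains a member of $\T$.
\end{lemma}

\begin{proof}
For $\alpha<\bb$, let $X_\alpha=\bigcup_j(Y_j\cap S_{f_\alpha(j)})$. These sets increase under $\sub^*$. Split the ordinals of cofinality $\omega$ below $\bb$ into $\hh$ stationary sets, and let $\xi(\delta)<\hh$ be the index of the piece containing $\delta$.

Consider the pairs $(\delta,Z)$ with $\delta<\bb$, $\cf\delta=\omega$ and $Z\in\A_{\xi(\delta)}$. Say that $T$ has \emph{type} $(\delta,Z)$ if
$$T\sub X_\delta\cap\bigcup_{j\in Z}Y_j\quad\text{and}\quad T\cap X_\alpha\text{ is finite for all }\alpha<\delta.$$
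Such a set has finite intersection with each $Y_j$. Sets having types $(\delta,Z)\neq(\delta',Z')$ are almost disjoint. This is immediate if $\delta\ne\delta'$, and if $\delta=\delta'$ it holds because $Z\cap Z'$ is finite.

\begin{claim}
For each large set $A$ there are $\cont$ pairs $(\delta,Z)$ such that $A$ contains a thick set of type $(\delta,Z)$.
\end{claim}

\begin{proof}[Proof of claim]
We define infinite sets $D_t\sub\omega$ for $t\in2^{<\omega}$. Let $D_\emptyset=\{j:A\cap Y_j\text{ is thick}\}$. Given $D_t$, choose $\xi_t<\hh$ and distinct $Z_{t0},Z_{t1}\in\A_{\xi_t}$ such that both sets $D_{ti}=D_t\cap Z_{ti}$ are infinite. Fix $\xi<\hh$ greater than all the $\xi_t$.

Let $t\in2^{<\omega}$ and $\alpha<\bb$. For $j\in D_t$, the set $(A\cap Y_j)\setminus S_{f_\alpha(j)}$ is thick, so it contains a $j$-block, and this block lies in some $S_{g(j)}$. Hence there is $\beta(t,\alpha)<\bb$ such that
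\begin{equation}\tag{$*$}
(A\cap Y_j\cap X_{\beta(t,\alpha)})\setminus X_\alpha\text{ contains a $j$-block for infinitely many }j\in D_t.
\end{equation}
By stationarity, there is $\delta$ of cofinality $\omega$ with $\xi(\delta)=\xi$ such that $\beta(t,\alpha)<\delta$ for all $t$ and all $\alpha<\delta$. Let $\langle\alpha_n:n<\omega\rangle$ increase to $\delta$.

Fix $w\in2^\omega$. Apply $(*)$ to $w|n$ and $\alpha_n$, and recall that the $f_\alpha$ increase under eventual domination. We can thus choose $j_0<j_1<\cdots$ with $j_n\in D_{w|n}$, and $j_n$-blocks
$$E_n\sub(A\cap Y_{j_n}\cap X_\delta)\setminus(X_{\alpha_0}\cup\cdots\cup X_{\alpha_n}).$$
By maximality, some $Z_w\in\A_\xi$ contains infinitely many $j_n$. Then $\bigcup\{E_n:j_n\in Z_w\}$ is a thick subset of $A$ of type $(\delta,Z_w)$.

If $w$ extends $ti$, then $Z_w\cap Z_{ti}$ is infinite. Since $\xi>\xi_t$, this forces $Z_w\sub^*Z_{ti}$. Hence $w\mapsto Z_w$ is one-to-one.
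\end{proof}

There are at most $\cont$ large sets. By recursion we can therefore assign a different pair to each large set $A$, together with a thick $T_A\sub A$ of that type. Let $\T$ consist of the sets $T_A$.
\end{proof}

\begin{theorem}\label{thm:refine}
Let $S$ be countable with $K\sub S^*$, and let $\F$ be a $\Theta$-maximal filter. If $|I|\le\cont$ and $A_i\in\F$ for $i\in I$, with repetitions allowed, then there are thick sets $T_i\sub A_i$ such that $T_i$ and $T_j$ are apart whenever $i\neq j$.
\end{theorem}

\begin{proof}
Take $\langle B_\alpha:\alpha<\lambda\rangle$ from Lemma~\ref{lem:chain}. For a limit ordinal $\gamma<\lambda$, say that a minimal left ideal has \emph{rank} $\gamma$ if it lies in $\ov{B_\alpha}$ for all $\alpha<\gamma$ and misses $\ov{B_\gamma}$. It then misses $\ov{B_\beta}$ for all $\beta\ge\gamma$.

\begin{claim}
If $A\in\F$, then the ranks of minimal left ideals contained in $\ov A$ are unbounded in $\lambda$.
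\end{claim}

\begin{proof}[Proof of claim]
Given $\alpha_0<\lambda$, choose $\alpha_0<\alpha_1<\cdots$ so that each set $(A\cap B_{\alpha_0}\cap\cdots\cap B_{\alpha_n})\setminus B_{\alpha_{n+1}}$ is thick. Let $\gamma=\sup_n\alpha_n$. A minimal left ideal that misses $\ov{B_{\alpha_{n+1}}}$ also misses $\ov{B_\gamma}$. So the sets $(A\cap B_{\alpha_0}\cap\cdots\cap B_{\alpha_n})\setminus B_\gamma$ are thick. They decrease, so one minimal left ideal lies in all of their closures. By Lemma~\ref{lem:chain}(1), it has rank $\gamma$.
\end{proof}

For each $\delta<\lambda$ of cofinality $\omega$, fix a sequence $\langle\delta_j:j<\omega\rangle$ strictly increasing to $\delta$, and let
$$Y_{\delta,j}=(B_{\delta_0}\cap\cdots\cap B_{\delta_j})\setminus(B_{\delta_{j+1}}\cup B_\delta).$$
For fixed $\delta$ these sets are pairwise disjoint. Let $\T_\delta$ be the family that Lemma~\ref{lem:local} provides for them, and let $\T=\bigcup_\delta\T_\delta$.

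Distinct members of one $\T_\delta$ are almost disjoint, hence apart. Suppose that $T\in\T_\delta$ and $T'\in\T_{\delta'}$ with $\delta<\delta'$. Choose $j$ with $\delta'_j>\delta$. Then $T'\sub^*B_{\delta'_j}\prec B_\delta$, whereas $T\cap B_\delta=\emptyset$. So $T$ and $T'$ are apart as well.

Let $A\in\F$. By the claim, some $\delta<\lambda$ is the limit of a strictly increasing $\omega$-sequence of ranks of minimal left ideals contained in $\ov A$. An ideal of rank $\gamma$ with $\delta_j<\gamma\le\delta_{j+1}$ lies in $\ov{Y_{\delta,j}}$. Hence $A\cap Y_{\delta,j}$ is thick for infinitely many $j$, and $A$ contains a member of $\T_\delta$.

Finally, use Lemma~\ref{lem:thick}(1) to choose, inside each $T\in\T$, pairwise almost disjoint thick sets $T(i)$ for $i\in I$. For each $i$, pick $T\in\T$ with $T\sub A_i$ and let $T_i=T(i)$.
\end{proof}

\section{Factoring a filter}\label{sec:factor}

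We begin with a familiar part of the structure theory of $K$, valid for every $S$. The same computation underlies \cite[Theorem 2.1]{BH}; see also \cite[Theorem 2.11]{HS}.

\begin{lemma}\label{lem:retract}
Let $L$ be a minimal left ideal, let $e\in L$ be an idempotent, and let $\rho(y)=y\cdot e$. Then $\rho$ is a retraction of $\beta S$ onto $L$, and it maps each minimal left ideal homeomorphically onto $L$.
\end{lemma}

\begin{proof}
Since $L=\beta S\cdot e$, the map $\rho$ is a retraction onto $L$. Given a minimal left ideal $L'$, let $f$ be the idempotent in $L'$ that lies in the same minimal right ideal as $e$. Then $e\cdot f=f$ and $f\cdot e=e$. So $y\cdot e\cdot f=y$ for $y\in L'$, and $q\cdot f\cdot e=q$ for $q\in L$. Thus $q\mapsto q\cdot f$ is a continuous inverse of $\rho|L'$.
\end{proof}

For the rest of the section, $S$ is again countable with $K\sub S^*$. Fix $L$ and $\rho$ as in the lemma, and for $q\in L$ let
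$$C_q=\ov K\cap\rho^{-1}(q).$$
This closed set meets each minimal left ideal in exactly one point, and $C_q\cap L=\{q\}$. The next lemma pastes such transversals together.

\begin{lemma}\label{lem:paste}
Let $\langle T_i:i\in I\rangle$ be pairwise apart thick sets. There are minimal left ideals $L_i\sub\ov{T_i}$ with the following property. For any $q\in L$ and any points $q_i\in L$, there is a $\Sigma$-maximal filter $\G$ such that
$$\widehat\G\sub C_q\cup\ov{\textstyle\bigcup_i(C_{q_i}\cap\ov{T_i})}
\quad\text{and}\quad
\widehat\G\cap L_i=C_{q_i}\cap L_i\ \text{ for all }i.$$
\end{lemma}

\begin{proof}
Choose thick sets $T_i'\sub T_i$ with $T_i'\prec T_i$, and minimal left ideals $L_i\sub\ov{T_i'}$. Given $q$ and the $q_i$, consider the closed set
$$C=\Big(C_q\setminus\textstyle\bigcup_i\ov{T_i'}\Big)\cup\ov{\textstyle\bigcup_i(C_{q_i}\cap\ov{T_i})}.$$
Let $L'$ be a minimal left ideal. If $L'$ meets some $\ov{T_i'}$, then $L'\sub\ov{T_i}$, so the point of $C_{q_i}\cap L'$ belongs to $C$. Otherwise the point of $C_q\cap L'$ belongs to $C$. Hence there is a $\Sigma$-maximal $\G$ with $\widehat\G\sub C$.

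For $j\ne i$, the open set $\ov{T_i}\cap\ov{T_j}$ misses $K$, and so it misses $\ov K$. Thus the open set $\ov{T_i}$ misses $C_{q_j}\cap\ov{T_j}$ for all $j\neq i$. It follows that $C\cap\ov{T_i'}\sub C_{q_i}$. So the nonempty set $\widehat\G\cap L_i$ is contained in the singleton $C_{q_i}\cap L_i$.
\end{proof}

\begin{theorem}\label{thm:trace}
Let $S$ be countable with $K\sub S^*$, let $L$ be a minimal left ideal, and let $X$ be a nonempty closed subset of $L$. Then there is a $\Sigma$-maximal filter $\G$ with $\widehat\G\cap L=X$. If $L$ has more than one point, there are exactly $2^{\cont}$ such filters.
\end{theorem}

\begin{proof}
Let $\F=\bigcap L$, the $\Theta$-maximal filter with $\widehat\F=L$. By Lemma~\ref{lem:thick}, pick a thick $W$ with $\ov W\cap L=\emptyset$, and pairwise almost disjoint thick sets $W_\xi\sub W$ for $\xi<\cont$.

Let $\A=\{A\sub S:\ov A\cap X\ne\emptyset\}$, and for $A\in\A$ pick $q_A\in\ov A\cap X$. The compact set $C_{q_A}\setminus\ov A$ misses $L$. So there is $B_A\in\F$ such that
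$$B_A\cap W=\emptyset\quad\text{and}\quad C_{q_A}\cap\ov{B_A}\sub\ov A.$$
By Theorem~\ref{thm:refine}, there are pairwise apart thick sets $T_A\sub B_A$. The sets $T_A$ and $W_\xi$ together are pairwise apart. Let $L_A$ and $L_\xi$ be the minimal left ideals assigned to them by Lemma~\ref{lem:paste}.

Fix $q\in X$. For each function $t:\cont\to L$, apply Lemma~\ref{lem:paste} with the point $q_A$ attached to $T_A$ and the point $t(\xi)$ attached to $W_\xi$. Call the resulting $\Sigma$-maximal filter $\G_t$.

The set $\rho^{-1}[X]\cup\ov W$ is closed, and it contains $C_q$, every $C_{q_A}$, and every $\ov{W_\xi}$. Hence it contains $\widehat{\G_t}$. Since $\rho$ is the identity on $L$ and $\ov W$ misses $L$, we get $\widehat{\G_t}\cap L\sub X$.

On the other hand, for each $A\in\A$ the set $\widehat{\G_t}$ contains the point of $C_{q_A}\cap L_A$. This point lies in $C_{q_A}\cap\ov{B_A}\sub\ov A$. So the closed set $\widehat{\G_t}$ meets every basic neighborhood of every point of $X$, and $X\sub\widehat{\G_t}$.

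Finally, $\rho$ maps the unique point of $\widehat{\G_t}\cap L_\xi$ to $t(\xi)$. Different functions therefore give different filters. If $|L|>1$ we obtain at least $2^{\cont}$ of them, and there are only $2^{\cont}$ filters on $S$.
\end{proof}

\begin{theorem}\label{thm:factor}
Let $S$ be a countably infinite semigroup with $K(\beta S)\sub S^*$. For a filter $\HH$ on $S$, the following are equivalent.
\begin{enumerate}
\item $\HH$ is generated by $\F\cup\G$ for some $\Theta$-maximal filter $\F$ and some $\Sigma$-maximal filter $\G$.
\item $\HH$ contains a $\Theta$-maximal filter.
\item $\widehat\HH$ is contained in a minimal left ideal.
\end{enumerate}
When these hold, $\F$ is unique. Unless the minimal left ideals are singletons, there are exactly $2^{\cont}$ choices for $\G$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) is equivalent to (3). Suppose that $\widehat\HH$ is contained in the minimal left ideal $L$. Since minimal left ideals are disjoint, $\F=\bigcap L$ is the only $\Theta$-maximal filter contained in $\HH$. For a $\Sigma$-maximal $\G$, the union $\F\cup\G$ generates $\HH$ if and only if $L\cap\widehat\G=\widehat\HH$. Now apply Theorem~\ref{thm:trace} with $X=\widehat\HH$, noting that all minimal left ideals have the same size by Lemma~\ref{lem:retract}.
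\end{proof}

The two extreme cases of this theorem strengthen \cite[Corollary 2.12]{BH} and \cite[Theorem 4.6]{BH}, respectively.

\begin{corollary}\label{cor:N}
Let $\F$ be any $\Theta$-maximal filter on $(\N,+)$.
\begin{enumerate}
\item For each ultrafilter $p\supseteq\F$, there are $2^{\cont}$ different $\Sigma$-maximal filters $\G$ such that $\F\cup\G$ generates $p$.
\item There are $2^{\cont}$ different $\Sigma$-maximal filters $\G$ with $\G\sub\F$. For none of them does $\F\cup\G$ generate an ultrafilter.
\end{enumerate}
\end{corollary}

\begin{proof}
Neither the even numbers nor the odd numbers form a thick set, so $\F$ is not an ultrafilter. Apply Theorem~\ref{thm:factor} to $\HH=p$ and to $\HH=\F$.
\end{proof}

The hypothesis $K\sub S^*$ cannot simply be omitted. If $xy=x$ for all $x,y\in S$, then $\beta S$ is the only minimal left ideal, and the $\Sigma$-maximal filters are the ultrafilters. Every filter then satisfies condition (2) of Theorem~\ref{thm:factor}, but only ultrafilters satisfy condition (1).

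\section{Topology in $\ov{K(\beta S)}$ and beyond}\label{sec:normal}

We now drop the standing assumptions on $S$. The results of this section rest on a criterion for non-normality, which asks for many coordinates such that each neighborhood of $p$ restricts only countably many of them.

The idea of making a transfinite family of points converge to $p$, while steering it with splitting sets, goes back to the consistency results mentioned in the introduction, especially \cite{BvD}. The criterion supplies the splitting sets without an extra axiom. Logunov \cite{Lo2} uses the number of factors of a product in a related way to find non-normality points in \v Cech--Stone compactifications of products.

\begin{lemma}\label{lem:criterion}
Let $Y$ be a compact Hausdorff space, let $p\in Y$, and let $\tau$ be a cardinal of uncountable cofinality. Let $\B$ be a base of closed neighborhoods of $p$, closed under finite intersections, with $|\B|\le\tau$. For $\xi<\tau$, let $h_\xi$ be a continuous map from $Y$ to a Hausdorff space $H_\xi$ with at least two points. Suppose that for each $U\in\B$ there is a countable $N(U)\sub\tau$ such that
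$$\langle h_\xi:\xi\notin N(U)\rangle\quad\text{maps $U$ onto}\quad\prod_{\xi\notin N(U)}H_\xi.$$
Then $Y\setminus\{p\}$ is not normal.
\end{lemma}

\begin{proof}
Let $\lambda=\cf\tau$ and let $P=\lambda\times(\lambda+1)$, with the product of the order topologies. The space $P$ is not normal: by the Pressing Down Lemma, the diagonal and $\lambda\times\{\lambda\}$ cannot be separated. Closed continuous images of normal spaces are normal. So it suffices to find a closed subspace $W$ of $Y\setminus\{p\}$ and a closed continuous surjection $\psi:W\to P$.

Write $\B$ as an increasing union of nonempty families $\B_\alpha$, for $\alpha<\lambda$, each of size less than $\tau$ and closed under finite intersections. Let
$$Z_\alpha=\bigcap\B_\alpha\quad\text{and}\quad N_\alpha=\bigcup\{N(U):U\in\B_\alpha\}.$$
Then $|N_\alpha|<\tau$. Partition $\tau$ into sets $I_\alpha$, for $\alpha<\lambda$, each of size $\tau$. The sets $J_\alpha=I_\alpha\setminus N_\alpha$ still have size $\tau$. Let $Q_\alpha=\prod_{\xi\in J_\alpha}H_\xi$, and let $\varphi_\alpha=\langle h_\xi:\xi\in J_\alpha\rangle:Y\to Q_\alpha$.

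If $\alpha\ge\beta$, then $J_\alpha$ misses $N_\beta$. So $\langle\varphi_\alpha:\beta\le\alpha<\lambda\rangle$ maps each $U\in\B_\beta$ onto $\prod_{\beta\le\alpha<\lambda}Q_\alpha$. By compactness, it maps $Z_\beta$ onto this product too.

Each $Q_\alpha$ contains two disjoint copies of the Cantor cube $2^\tau$. The space $P$ is zero-dimensional of weight $\lambda\le\tau$, so there are embeddings $e_\alpha:P\to Q_\alpha$ with $\varphi_\alpha(p)\notin e_\alpha[P]$. For each $z=(\beta,\gamma)\in P$, choose $y_z\in Z_\beta$ such that
$$\varphi_\alpha(y_z)=e_\alpha(z)\quad\text{for all }\alpha\ge\beta.$$

The sets $P_\alpha=(\alpha+1)\times(\lambda+1)$ are compact and open, and they cover $P$. Let $W_\alpha$ be the closure of $\{y_z:z\in P_\alpha\}$ in $Y$. Then $\varphi_\alpha[W_\alpha]=e_\alpha[P_\alpha]$. Hence $p\notin W_\alpha$, and
$$\psi_\alpha=e_\alpha^{-1}\circ(\varphi_\alpha|W_\alpha)$$
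is a continuous map of $W_\alpha$ onto $P_\alpha$ with $\psi_\alpha(y_z)=z$ for $z\in P_\alpha$.

Let $\alpha<\alpha'$. The map $\psi_{\alpha'}$ extends $\psi_\alpha$, because the two agree on a dense subset of $W_\alpha$. Moreover, $\psi_{\alpha'}^{-1}[P_\alpha]$ is clopen in $W_{\alpha'}$, so it is the closure of the set of those $y_z$, with $z\in P_{\alpha'}$, that it contains. In other words, $\psi_{\alpha'}^{-1}[P_\alpha]=W_\alpha$. Put $W=\bigcup_\alpha W_\alpha$ and $\psi=\bigcup_\alpha\psi_\alpha$. Then $\psi$ maps $W$ onto $P$, and $\psi^{-1}[P_\alpha]=W_\alpha$ for each $\alpha$.

Let $y\in Y\setminus\{p\}$, and pick $\alpha$ and $U\in\B_\alpha$ with $y\notin U$. If $z\notin P_\alpha$, then $y_z\in Z_\alpha\sub U$. Since $Y\setminus U$ is open, it follows that $\ov W\setminus U\sub W_\alpha$. This shows that $W$ is closed in $Y\setminus\{p\}$. It also shows that each point of $W$ has a neighborhood in $W$ that is contained in some $W_\alpha$, so $\psi$ is continuous.

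Finally, if $F$ is closed in $W$, then $\psi[F]\cap P_\alpha=\psi[F\cap W_\alpha]$ is compact for every $\alpha$. Hence $\psi[F]$ is closed.
\end{proof}

In the commutative case, characters provide the coordinates. A regular Borel probability measure $\mu$ on $\beta S$ is \emph{invariant} if it is preserved by $y\mapsto s\cdot y$ for each $s\in S$. The next lemma says that sets of positive measure are easy to split. For a related phenomenon, see Chodounsk\'y, Guzm\'an and Hru\v s\'ak \cite{CGH}, who show that an ultrafilter with no member of density zero is destroyed by adding any new real.

\begin{lemma}\label{lem:characters}
Let $S$ be commutative and cancellative, and let $\tau=2^{|S|}$. There are nontrivial compact groups $H_\xi$ and continuous maps $h_\xi:\beta S\to H_\xi$, for $\xi<\tau$, with the following property. If $U\sub\beta S$ is closed and $\mu(U)>0$ for some invariant measure $\mu$, then there is a countable $N(U)\sub\tau$ such that $\langle h_\xi:\xi\notin N(U)\rangle$ maps $U$ onto $\prod_{\xi\notin N(U)}H_\xi$.
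\end{lemma}

\begin{proof}
Let $G$ be the group of quotients of $S$. By Kakutani's theorem, $G$ has $2^{|G|}=\tau$ characters \cite[Theorem 24.47]{HR}. An uncountable abelian group has an independent subset of its own cardinality \cite[\S16]{Fuchs}. So there are nontrivial characters $\chi_\xi$ of $G$, for $\xi<\tau$, such that a finite product $\prod\chi_\xi^{n_\xi}$ over distinct indices is trivial only when each factor is trivial.

Let $H_\xi$ be the closure of $\chi_\xi[G]$ in the circle group, and let $h_\xi$ be the continuous extension of $\chi_\xi|S$ to $\beta S$. Put $H=\prod_{\xi<\tau}H_\xi$ and $h=\langle h_\xi:\xi<\tau\rangle$.

Let $\mu$ be invariant. A nontrivial continuous character $\phi$ of $H$ is a finite product $\phi(z)=\prod z_\xi^{n_\xi}$ in which some $\chi_\xi^{n_\xi}$ is nontrivial. By independence, $\chi=\prod\chi_\xi^{n_\xi}$ is nontrivial, so $\chi(s)\ne1$ for some $s\in S$. We have $\phi(h(s\cdot y))=\chi(s)\phi(h(y))$ for $y\in S$, and by continuity for all $y\in\beta S$. Invariance now gives $\int\phi\circ h\,d\mu=0$. It follows that the functions $\phi\circ h$, where $\phi$ runs through all the continuous characters of $H$, are orthonormal in $L^2(\mu)$.

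Let $U$ be closed with $\mu(U)>0$. By Bessel's inequality, $\int_U\phi\circ h\,d\mu\ne0$ for only countably many $\phi$. Let $N(U)$ be the countable set of coordinates on which these $\phi$ depend, and let $H'=\prod_{\xi\notin N(U)}H_\xi$. The image of $\mu|U$ under $\langle h_\xi:\xi\notin N(U)\rangle$ is a regular measure on $H'$ that annihilates every nontrivial character. It is therefore $\mu(U)$ times Haar measure, and its support is all of $H'$. It is also carried by the compact image of $U$, so that image is $H'$.
\end{proof}

\begin{theorem}\label{thm:measure}
Let $S$ be an infinite commutative cancellative semigroup, let $Y\sub\beta S$ be closed, and let $p\in Y$. Suppose that for each $A\in p$ there is an invariant measure $\mu$ with $\mu(\ov A\cap Y)>0$. Then $Y\setminus\{p\}$ is not normal.
\end{theorem}

\begin{proof}
The cardinal $\tau=2^{|S|}$ has uncountable cofinality by K\"onig's theorem. Apply Lemma~\ref{lem:criterion} to $\B=\{\ov A\cap Y:A\in p\}$ and the maps from Lemma~\ref{lem:characters}.
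\end{proof}

For groups that are not commutative, we use a theorem of Glasner, Tsankov, Weiss and Zucker \cite{GTWZ}: the universal minimal flow of a countably infinite group is homeomorphic to the Gleason cover of $2^{\cont}$. Each minimal left ideal is a copy of that flow, and so it admits an irreducible continuous map onto $2^{\cont}$.

\begin{theorem}\label{thm:nonnormal}
Let $S$ be an infinite commutative cancellative semigroup or a countably infinite group.
\begin{enumerate}
\item If $L$ is a minimal left ideal and $p\in L$, then $L\setminus\{p\}$ is not normal. Hence $K\setminus\{p\}$ is not normal.
\item If $p\in\ov K$, then $\ov K\setminus\{p\}$ is not normal. Hence $S^*\setminus\{p\}$ is not normal.
\end{enumerate}
\end{theorem}

\begin{proof}
In each part the second assertion follows from the first, because closed subspaces of normal spaces are normal and $\ov K\sub S^*$. Let $Y=L$ in (1) and $Y=\ov K$ in (2). In both cases, for each $A\in p$ there is a minimal left ideal $L'\sub Y$ that meets $\ov A$.

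Suppose that $S$ is commutative. By the Markov--Kakutani theorem, $L'$ carries an invariant measure $\mu$. The support of $\mu$ is a closed left ideal, so it equals $L'$. Thus $\mu(\ov A\cap Y)>0$, and Theorem~\ref{thm:measure} applies.

Suppose that $S$ is a countable group. Fix a minimal left ideal $L_0$, a retraction $\rho:\beta S\to L_0$ as in Lemma~\ref{lem:retract}, and an irreducible continuous surjection $g:L_0\to2^{\cont}$. Let the maps $h_\xi$ be the coordinates of $g\circ\rho$. For $A\in p$ and $L'$ as above, $V=\rho[\ov A\cap L']$ is a nonempty open subset of $L_0$. By irreducibility, $2^{\cont}\setminus g[L_0\setminus V]$ is a nonempty open subset of $g[V]$. So the image of $\ov A\cap Y$ under $g\circ\rho$ contains a basic open subset of $2^{\cont}$. Lemma~\ref{lem:criterion} now applies with $\tau=\cont$ and with each $N(U)$ finite.
\end{proof}

In particular, $\N^*\setminus\{p\}$ is not normal for any $p$ in the closure of $K(\beta\N,+)$ or of $K(\beta\N,\cdot)$. For addition we can go further. The \emph{upper Banach density} $d^*(A)$ of $A\sub\N$ is the limit superior of $|A\cap I|/|I|$ as the length of the interval $I$ tends to infinity.

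\begin{corollary}\label{cor:density}
Let $p\in\N^*$. If there is a function $f:\N\to\N$ such that $d^*(f[A])>0$ for every $A\in p$, then $\N^*\setminus\{p\}$ is not normal. In particular, this holds if every member of $p$ has positive upper Banach density.
\end{corollary}

\begin{proof}
Suppose that $d^*(B)>0$. Take intervals, with lengths tending to infinity, on which the relative density of $B$ tends to $d^*(B)$. Let $\mu$ be a weak$^*$ cluster point of the uniform measures on these intervals. Then $\mu$ is invariant for $(\N,+)$ and vanishes on each point of $\N$, so $\mu(B^*)=\mu(\ov B)>0$.

Let $\tilde f:\beta\N\to\beta\N$ be the continuous extension of $f$. For $A\in p$ we have $\tilde f[A^*]\supseteq f[A]^*$, and Lemma~\ref{lem:characters} applies to $f[A]^*$. So the hypotheses of Lemma~\ref{lem:criterion} hold with $Y=\N^*$, $\B=\{A^*:A\in p\}$, $\tau=\cont$, and the maps $h_\xi\circ\tilde f$.
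\end{proof}

To compare this with earlier results, recall that a \emph{weak $P$-point} of $\N^*$ is a point that is not an accumulation point of any countable subset of $\N^*$. The points treated in \cite{BSz} and \cite{Sz} are accumulation points of countable sets. So is each $p\in K(\beta\N,+)$, because $p\in\ov{\N+p}$, and the same is true for $K(\beta\N,\cdot)$.

By contrast, $\ov{K(\beta\N,+)}$ contains weak $P$-points. This follows from van Mill's extension of Kunen's construction to nice filters \cite[Section 4.5]{vM}, a special case of which reads as follows. If $\N$ is partitioned into finite sets $I_n$, and each member of a free filter meets all but finitely many $I_n$, then the filter extends to a weak $P$-point. Apply this to intervals $I_n$ of increasing length and to the filter $\bigcap K(\beta\N,+)$, whose members are syndetic.

The question of whether every point of $\N^*$ is a non-normality point remains open. By Corollary~\ref{cor:density}, a counterexample $p$ would have to be very sparse: for every $f:\N\to\N$, some member of $p$ would have an image of upper Banach density zero.

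\end{document}
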